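\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lra}{\leftrightarrows}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\Push}{\textsc{Push}}
\newcommand{\Sweep}{\textsc{Sweep}}
\newcommand{\cC}{\mathcal C}

\title{Roundtrip All-Pairs Shortest Paths with Stretch $3+\varepsilon$\\ in Almost Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The roundtrip distance between two vertices of a directed graph is
$d(u\lra v)=d(u\to v)+d(v\to u)$. Chechik and Lifshitz recently showed that
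approximating all roundtrip distances with stretch below $3$ is as hard as
Boolean matrix multiplication (BMM). A quadratic exponent was known only for
stretch above $4$. On dense graphs, no known algorithm with stretch below $4$
was faster than square matrix multiplication.

We close this gap. Our randomized algorithm $(3+\eps)$-approximates all roundtrip
distances in $n^{2+o(1)}/\eps^4$ time, for arbitrary nonnegative edge weights. The
exponent matches the output size, and the constant $3$ is optimal unless BMM
takes almost quadratic time. Within the same time we construct a
$(3+\eps)$-roundtrip spanner with $\tO(n^{3/2})$ edges, where the known
construction for stretch $3$ takes $\tO(n^{5/2})$ time on dense graphs.

The algorithm uses the recent bounds for rectangular matrix multiplication. Its
main component approximates distances from $\sqrt n$ pivots at once, after
removing the vertices that have many roundtrip neighbors.
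\end{abstract}

\section{Introduction}

The \emph{All-Pairs Shortest Paths} (APSP) problem asks for the distance between
every two vertices of a graph with $n$ vertices and $m$ edges. The answer has
$n^2$ entries. A basic question about approximation is therefore how small the
stretch can be while the running time remains essentially quadratic. We study
this question for roundtrip distances in directed graphs.

\paragraph{Undirected and Directed APSP.}
In weighted undirected graphs, Cohen and Zwick~\cite{CZ01} achieved stretch $3$
in $\tO(n^2)$ time.\footnote{We write $\tO(\cdot)$ to suppress factors
polylogarithmic in $n$.} Dor, Halperin, and Zwick~\cite{DHZ00} showed that
stretch below $2$ is as hard as Boolean matrix multiplication (BMM). The best
stretch achievable in quadratic time is still unknown; see~\cite{SS26}.
In directed graphs with polynomially bounded weights, Zwick~\cite{Zwick02}
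achieved stretch $1+\eps$ in $n^{\omega+o(1)}$ time, where $\omega$ is the
exponent of matrix multiplication. A larger stretch does not help there,
because every finite approximation reveals the transitive closure~\cite{FM71}.

\paragraph{Roundtrip Distances.}
The roundtrip metric $d(u\lra v)=d(u\to v)+d(v\to u)$ of Cowen and
Wagner~\cite{CW00} avoids this obstacle. Chechik and Lifshitz~\cite{CL26}
studied APSP in this metric and proved that stretch below $3$ is as hard as BMM.
They gave combinatorial algorithms with stretch $3$ in
$\tO(n^2+\min\{m\sqrt n,m^{1/3}n^{5/3}\})$ time, stretch $4$ in $\tO(n^{9/4})$
time, and stretch $5$ in $\tO(n^2)$ time. For polynomially bounded weights they
also gave algebraic algorithms, with stretch $3+\eps$ in
$\tO(n^{2.037}+nm^{2/3})$ time and stretch $4+\eps$ in $\tO(n^{2.032})$ time.

\paragraph{Roundtrip Spanners.}
A $t$-roundtrip spanner is a subgraph in which no roundtrip distance grows by a
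factor greater than $t$. Roditty, Thorup, and Zwick~\cite{RTZ08} proved that
$O(n^{3/2})$ edges suffice for stretch $3$. Faster constructions of about this
size followed, with larger stretch~\cite{CLRS20,DV20}. The two best known are
stretch $4$ in $\tO(n^2)$ time, by Chechik and Lifshitz~\cite{CL21}, and stretch
$3$ in $\tO(m\sqrt n)$ time, by Harbuzova, Jin, Vassilevska Williams, and
Xu~\cite{HJVX24}. The latter paper asks for the best construction time at the
optimal tradeoff between stretch and size.

\paragraph{Matrix Multiplication.}
It is now known that $\omega\le 9/4$~\cite{OpenAI26}, and that an
$n\times\sqrt n$ matrix can be multiplied by a $\sqrt n\times n$ matrix in
$n^{2+o(1)}$ time~\cite{Uzn26,ABZ26}. With these bounds, the $(4+\eps)$-approximation
of~\cite{CL26} runs in $n^{2+o(1)}$ time. Their $(3+\eps)$-approximation still
takes $\tO(n^{7/3})$ time on dense graphs. Its term $nm^{2/3}$ comes from Dijkstra
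searches and is unaffected by faster matrix multiplication. Thus, for every
constant stretch between $1$ and $4$, the fastest known algorithm on dense graphs
was Zwick's, which makes no use of the roundtrip structure.

\subsection{Our results}

Our main result is that the exponent drops to $2$ as soon as the stretch
exceeds $3$. Table~\ref{tab:summary} compares it with earlier work.

\begin{theorem}\label{th:main}
Let $G$ be a directed graph with nonnegative edge weights, and let
$\eps\in(0,1]$. A randomized algorithm computes, in $n^{2+o(1)}/\eps^4$ time,
estimates $\delta(v,u)$ that with high probability satisfy, for all $v,u\in V$,
\[
 d(v\to u)\ \le\ \delta(v,u)\ \le\ 2d(v\to u)+d(u\to v)+\tfrac{\eps}{2}\,d(v\lra u).
\]
In particular, $\delta(v,u)+\delta(u,v)$ is a $(3+\eps)$-approximation of $d(v\lra u)$.
\end{theorem}

The running time does not depend on the magnitude of the weights. For integer
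weights, rounding the estimates down gives stretch exactly $3$ for all pairs at
roundtrip distance at most $1/\eps$. Together with~\cite{Zwick02,CL26},
Theorem~\ref{th:main} classifies every constant stretch greater than $1$, except
for $3$ itself.

\begin{corollary}\label{cor:dichotomy}
Fix $t>1$, and consider roundtrip APSP with stretch $t$ and polynomially bounded
integer weights. If $t>3$, the problem can be solved in $n^{2+o(1)}$ time.
If $t<3$, it can be solved in $n^{\omega+o(1)}$ time and is at least as hard as BMM.
\end{corollary}

The algorithms of~\cite{CL26} start from the distances to and from a random
sample of \emph{pivots}. With $\sqrt n$ pivots, the rest of the work is almost
quadratic. However, running Dijkstra's algorithm from these pivots takes
$n^{5/2}$ time in a dense graph. We replace this step using two ingredients.

\paragraph{First ingredient: sweeps in thin graphs.}
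Fix a distance scale $R$. Call a graph $b$-thin if every roundtrip ball of radius
about $\eps R$ contains at most $b$ vertices. A low-diameter decomposition
arranges such a graph into a sequence of blocks of size $O(b)$, so that a short
path rarely moves backward. We sweep along this sequence, handling all pivots
together by matrix multiplication. The difficulty is that a path may cross
polynomially many blocks, and rounding errors add up. We use finer rounding for
smaller groups of blocks, and an exact method once the groups are small enough.
This gives distances from $\tO(n/b)$ pivots in $n^{2+o(1)}$ time, for any
$b\ge\sqrt n$.

\paragraph{Second ingredient: thinning.}
Every graph is $n$-thin. In a $b$-thin graph we can afford $\tO(n/b)$ pivots, and
they hit every ball with more than $b/2$ vertices. If a vertex is very close to a
pivot, that pivot serves every roundtrip through the vertex. We may therefore
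remove all such vertices, which leaves a $(b/2)$-thin graph and doubles the number
of pivots we can afford. After $O(\log n)$ rounds we reach $\sqrt n$ pivots.

\paragraph{Spanners.}
The sweeps produce trees along with the estimates. This yields our second result.

\begin{theorem}\label{th:spanner}
In the setting of Theorem~\ref{th:main}, a $(3+\eps)$-roundtrip spanner with
$\tO(n^{3/2})$ edges can be computed with high probability in
$n^{2+o(1)}/\eps^4$ time.
\end{theorem}

The time is almost linear on dense graphs. The size is optimal up to logarithmic
factors, as bidirected graphs of undirected girth $6$ show.

\paragraph{Lower bound.}
The coefficient $2$ in Theorem~\ref{th:main} cannot be lowered without a faster
BMM algorithm~\cite{CL26}. A short reduction shows the same for the coefficient
of the reverse distance.

\begin{theorem}\label{th:lb}
Fix $C,\eps>0$. Suppose that in unweighted directed graphs one can compute, in
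time $T(n)$, estimates with
$d(v\to u)\le\delta(v,u)\le C\,d(v\to u)+(1-\eps)\,d(u\to v)$ for all $v,u$.
Then BMM can be solved in time $T(O(n))+O(n^2)$.
\end{theorem}

Hence the guarantee $a\cdot d(v\to u)+b\cdot d(u\to v)$ is achievable in almost
quadratic time if $a>2$ and $b>1$, and is BMM-hard if $a<2$ or $b<1$. We do not
settle the boundary. In particular, stretch exactly $3$ in $n^{2+o(1)}$ time
remains open, as does the best stretch of a combinatorial quadratic-time algorithm.

\begin{table}[t]
\centering\small
\caption{Running times on dense graphs, for constant $\eps$ and with the current
matrix multiplication bounds. Rows marked $\dagger$ assume polynomially bounded weights.}
\label{tab:summary}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Problem} & \textbf{Stretch} & \textbf{Time or barrier} & \textbf{Reference}\\
\hline\hline
APSP & $1+\eps$ & $n^{9/4+o(1)}$ & \cite{Zwick02}$^\dagger$\\
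APSP & $3-\eps$ & BMM-hard & \cite{CL26}\\
APSP & $3$ & $\tO(n^{7/3})$ & \cite{CL26}\\
APSP & $4+\eps$ & $n^{2+o(1)}$ & \cite{CL26}$^\dagger$\\
APSP & $3+\eps$ & $n^{2+o(1)}$ & Theorem~\ref{th:main}\\
\hline\hline
Spanner & $3$ & $\tO(n^{5/2})$ & \cite{HJVX24}\\
Spanner & $4$ & $\tO(n^2)$ & \cite{CL21}\\
Spanner & $3+\eps$ & $n^{2+o(1)}$ & Theorem~\ref{th:spanner}\\
\hline
\end{tabular}
\end{table}

\paragraph{Relation to earlier techniques.}
The elimination inequality of Section~\ref{sec:scale} is from~\cite{CL21}, its
one-way analysis is from~\cite{HJVX24}, and the combination of edge deletion with
truncated searches is from~\cite{CL26}. We adapt them to approximate distances.
Kogan and Parter~\cite{KP26} and Saha, Xu, and Ye~\cite{SXY26} gave almost optimal
algorithms for multi-source reachability, the Boolean analogue of our pivot
computation. Orderings obtained from low-diameter decompositions appear in the DAG
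covers of~\cite{AHW25}. The DAG projections of Haeupler, Jiang, and
Saranurak~\cite{HJS26} treat large clusters by shortest-path trees from their
roots, an idea that underlies our thinning step. Letting the error of an edge
depend on how far it jumps in an ordering is known from decremental shortest
paths~\cite{BGW20}. Grouping vertices by rank before a Boolean product is the
usual way to find extremal witnesses~\cite{CKL07}. Finally, we remove the
dependence on the weights by contraction, as in~\cite{PRSTV18,CLRS20}.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects the tools we use. Section~\ref{sec:sweep}
develops the sweeps. Section~\ref{sec:scale} combines them with thinning to handle
one distance scale. Section~\ref{sec:all} proves Theorems~\ref{th:main}
and~\ref{th:spanner}, and Section~\ref{sec:lb} proves Theorem~\ref{th:lb}.

\section{Preliminaries}\label{sec:prelim}

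The input is a directed graph $G=(V,E,w)$ with $w\ge0$ and no parallel edges. We
write $d_H(v\to u)$ for the distance from $v$ to $u$ in a graph $H$, and omit the
subscript when $H=G$. The length of a path $Q$ is $w(Q)$. Arithmetic on weights,
including rounding to a power of two, has unit cost.

``With high probability'' means with probability at least $1-n^{-c}$, for any
desired constant $c$. Our bounds on time and size also hold in this sense. A bound
of $n^{2+o(1)}$ means that for every fixed $\xi>0$ the algorithm can be implemented
in $O(n^{2+\xi})$ time.

\paragraph{Matrix multiplication.}
Let $\omega(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$ matrix by an
$n^b\times n^c$ matrix over $\mathbb F_2$. This function is symmetric, homogeneous
and convex. We use two values.

\begin{theorem}[{\cite{OpenAI26,Uzn26}; over every field, \cite[Theorem 1.2]{ABZ26}}]\label{th:mm}
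$\omega(1,1,1)\le 9/4$ and $\omega(1,\frac12,1)=2$.
\end{theorem}

A \emph{witness} for entry $(i,j)$ of a Boolean product $XY$ is an index $k$ with
$X_{ik}=Y_{kj}=1$.

\begin{lemma}\label{lem:products}
With high probability, a Boolean product and a witness for each of its nonzero
entries can be computed in the following time.
\begin{enumerate}
\item[(a)] For dimensions $n\times\sqrt n\times n$, in $n^{2+o(1)}$ time.
\item[(b)] For dimensions $t\times t\times t$ with $t\le n^{3/4}$, in $t\,n^{1+o(1)}$ time.
\item[(c)] For dimensions $(n^{3/2}/t)\times t\times t$ with $n^{3/4}\le t\le n$, in $t\,n^{1+o(1)}$ time.
\end{enumerate}
Enlarging one dimension by a factor $\rho\ge1$ multiplies the time by $O(\rho)$.
\end{lemma}

\begin{proof}
We first reduce to polylogarithmically many products over $\mathbb F_2$, following
Seidel~\cite{Sei95}. For each $j=0,\dots,\lceil\log_2 n\rceil$, keep every inner
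index with probability $2^{-j}$. For each bit position, compute the product
restricted to the kept indices whose bit is $1$. If exactly one witness of an entry
was kept, these products spell out its index, and we verify it directly. For every
nonzero entry this happens with constant probability for some $j$, so
$O(\log n)$ repetitions suffice.

Parts (a) and (b) now follow from Theorem~\ref{th:mm}, since $t^{9/4}\le tn$ for
$t\le n^{3/4}$. For (c), write $t=n^s$. Then
\[
 \left(\tfrac32-s,\,s,\,s\right)
 =(4s-3)\left(\tfrac12,1,1\right)+(4-4s)\left(\tfrac34,\tfrac34,\tfrac34\right).
\]
As $\omega(\frac34,\frac34,\frac34)\le\frac74$, convexity bounds the exponent by
$2(4s-3)+\frac74(4-4s)=1+s$. The bound is uniform in $s$, because rounding $s$ to a
fixed grid of spacing $\xi$ costs a factor $n^{O(\xi)}$. The last statement follows
by splitting the enlarged dimension.
\end{proof}

\paragraph{Low-diameter decompositions.}
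We use the following result of Bernstein, Nanongkai, and Wulff-Nilsen.

\begin{lemma}[{\cite[Lemma 1.2]{BNW22}}]\label{lem:ldd}
Given a directed graph $F$ with nonnegative integer weights and a positive integer
$D$, one can sample a set $E^{\rm rem}$ of edges in $\tO(m+n)$ time such that:
\begin{enumerate}
\item any two vertices $u,v$ in one strongly connected component of
$F\setminus E^{\rm rem}$ satisfy $d_F(u\to v)\le D$;
\item every edge $e$ belongs to $E^{\rm rem}$ with probability
$O(w(e)\log^2 n/D+n^{-10})$.
\end{enumerate}
\end{lemma}

\paragraph{Rounded instances.}
Sections~\ref{sec:sweep} and~\ref{sec:scale} deal with a \emph{rounded instance}.
It consists of a graph whose weights are positive integers with at most $\kappa$
distinct values, and of positive integers $R$ and $\eta$ with $10\eta\le R$. We are
interested in roundtrips of length at most $R$, and allow additive error $O(\eta)$.
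Put $K=R/\eta$. In the application, $\kappa$ and $K$ are $\tO(1/\eps)$.

\section{Sweeps and Distances from Many Pivots}\label{sec:sweep}

This section computes distances from many sources in graphs of the following kind.

\begin{definition}
A graph $F$ is \emph{$b$-thin} if for every vertex $v$ there are at most $b$
vertices $u$ with $d_F(v\lra u)\le2\eta$.
\end{definition}

\begin{lemma}\label{lem:trees}
Let $F$ be a $b$-thin graph on $V$ with the weights of a rounded instance, where
$\sqrt n\le b\le n$. Let $S\subseteq V$ have size $\tO(n/b)$. In
$\kappa K^3n^{2+o(1)}$ time one can compute, for every $s\in S$, an out-tree
$T_s\subseteq F$ rooted at $s$ and labels $\ell_s(v)\in[0,4R]\cup\{\infty\}$ such that:
\begin{enumerate}
\item $\ell_s(v)\ge d_{T_s}(s\to v)$ for every $v$;
\item with high probability, $\ell_s(v)\le d_F(s\to v)+\eta$ whenever $d_F(s\to v)\le3R$.
\end{enumerate}
\end{lemma}

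Thinness is preserved when all edges are reversed, so the lemma also gives in-trees.

We start with $\ell_s(s)=0$ and all other labels infinite. To \emph{relax} an edge
$(a,z)$ for $s$, we test whether $\ell_s(a)+w(a,z)$ is smaller than $\ell_s(z)$ and
at most $4R$. If so, it becomes the new label of $z$, and $a$ becomes the parent of
$z$. Labels change in no other way. Hence $\ell_s(z)\ge\ell_s(a)+w(a,z)$ always
holds for the current parent $a$ of $z$. Since weights are positive, the parent
edges form a tree $T_s$, and the first part of Lemma~\ref{lem:trees} holds.

\subsection{Pushing Labels}

Our basic operation has nearly the effect of relaxing all edges from a set $A$ to a
set $B$, for all sources at once.

\begin{lemma}\label{lem:push}
Let $|A|,|B|\le t$, where $\sqrt n\le t\le n$. Let $\gamma>0$ and $\rho\ge1$ satisfy
$R/\gamma\le\rho n/t$. There is an operation $\Push(A,B,\gamma)$ that takes
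$\kappa\rho\,t\,n^{1+o(1)}$ time and has the following effect with high probability.
For every $s\in S$ and every edge $(a,z)\in A\times B$, if $\ell_s(a)\le X$ before
the operation and $X+w(a,z)+\gamma\le4R$, then afterwards
\[
 \ell_s(z)\le X+w(a,z)+\gamma .
\]
\end{lemma}

\begin{proof}
For each $s$, sort the vertices of $A$ with finite labels by their labels at the
start of the operation. Cut the sorted list into at most $P$ consecutive groups, in
a way specified below. Form a Boolean matrix with a row for each pair (source,
group), which marks the members of that group.

For each of the $\kappa$ weights $c$, multiply this matrix by the adjacency matrix
of the edges of weight $c$ from $A$ to $B$. For each $s$ and each $z\in B$, the
product identifies the first group that sends an edge of weight $c$ to $z$. Recall
that $|S|=\tO(\sqrt n)$.

\begin{itemize}
\item[\textbf{Case 1:}] $t\ge n^{3/4}$. Group the vertices by
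$\lfloor\ell_s(\cdot)/\gamma\rfloor$, so that $P=O(\rho n/t)$. For the first group,
take the witness $a'$ and relax $(a',z)$. If $w(a,z)=c$, the group of $a'$ is no
later than that of $a$, so $\ell_s(a')\le X+\gamma$. The product has dimensions
$\tO(\rho n^{3/2}/t)\times t\times t$, and Lemma~\ref{lem:products}(c) applies.

\item[\textbf{Case 2:}] $t<n^{3/4}$. Use groups of $\lceil\sqrt n\rceil$ vertices, so
that $P=O(t/\sqrt n)$. Relax every edge from the first group to $z$. This group
contains an in-neighbor of minimum label among those joined to $z$ by weight $c$,
so there is no error. The product has dimensions $\tO(t)\times t\times t$, and
Lemma~\ref{lem:products}(b) applies. The relaxations take
$O(|S|\,t\sqrt n)=\tO(tn)$ time for each weight.\qedhere
\end{itemize}
\end{proof}

\subsection{Construction Overview}

\paragraph{Forming blocks.}
Apply Lemma~\ref{lem:ldd} to $F$ with $D=\eta$. Two vertices in one component of
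$F\setminus E^{\rm rem}$ have roundtrip distance at most $2\eta$ in $F$. By thinness,
every component has at most $b$ vertices.

Scan the components in topological order and merge them into blocks, closing a
block once it has at least $b$ vertices. We obtain blocks $V_1,\dots,V_N$ of size at
most $2b$, with $N\le2n/b$. An edge is \emph{backward} if it leads to an earlier
block. All backward edges belong to $E^{\rm rem}$.

A fixed simple path of length at most $3R$ therefore has $O(K\log^2n)$ backward edges
in expectation. By Markov's inequality, there is $h=O(K\log^2n)$ such that it has
fewer than $h$ backward edges with probability at least $1/2$.

\paragraph{Sweeping.}
For an interval $I\subseteq\{1,\dots,N\}$, write $V_I=\bigcup_{j\in I}V_j$. A sweep
processes the blocks from left to right by recursion on intervals. The error allowed
at an interval is proportional to its length. Each sweep is followed by one push over
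the whole graph, which handles the backward edges. Algorithm~\ref{alg:trees} gives
the details.

\begin{algorithm}[H]
\SetAlgoNoEnd\DontPrintSemicolon
\caption{Trees from many pivots in a thin graph}\label{alg:trees}
\KwIn{A $b$-thin graph $F$ and a set $S$ of sources.}
Initialize the labels\;
\For{$\Theta(\log n)$ independent trials}{
 Form blocks $V_1,\dots,V_N$, and set $\gamma_0\gets\eta\big/\bigl(h(\lceil\log_2N\rceil+1)\bigr)$\;
 \For{$h$ rounds}{
  $\Sweep(\{1,\dots,N\})$\;
  $\Push(V,V,\gamma_0)$\;
 }
}
\BlankLine
\textbf{Procedure} $\Sweep(I)$:\;
\eIf{$|I|=1$}{
 For each $s\in S$, run Dijkstra's algorithm in $F[V_I]$ from the current labels\;
}{
 Split $I$ into a left half $I_1$ and a right half $I_2$\;
 $\Sweep(I_1)$;\quad $\Push(V_{I_1},V_{I_2},\gamma_0|I|/N)$;\quad $\Sweep(I_2)$\;
}
\end{algorithm}

\subsection{Analysis}

Let $\Gamma(I)$ be the sum of the error parameters of all pushes made within
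$\Sweep(I)$. Assume that every push has the effect stated in Lemma~\ref{lem:push}.

\begin{claim}\label{clm:sweep}
Let $Q$ be a path from $a$ to $z$ in $F[V_I]$ with no backward edge. Suppose that
$\ell_s(a)\le X$ when $\Sweep(I)$ begins, and that $X+w(Q)+\Gamma(I)\le4R$. Then
$\ell_s(z)\le X+w(Q)+\Gamma(I)$ when it ends.
\end{claim}

\begin{proof}
We use induction on $|I|$. For a single block, Dijkstra's algorithm makes no error.
If $Q$ lies in one half of $I$, apply the induction hypothesis to that half and use
that labels never increase. Otherwise $Q$ consists of a path in $V_{I_1}$, one edge
from $V_{I_1}$ to $V_{I_2}$, and a path in $V_{I_2}$. The three calls handle these
parts in order. Their errors are at most $\Gamma(I_1)$, $\gamma_0|I|/N$ and
$\Gamma(I_2)$, which sum to $\Gamma(I)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trees}]
We first bound the error. Intervals at the same recursion depth are disjoint, so
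their error parameters sum to at most $\gamma_0$. The total for one round, including
its last push, is at most $\gamma_0(\lceil\log_2N\rceil+1)=\eta/h$.

Fix a shortest path from $s$ to $v$ of length at most $3R$. With high probability,
it has fewer than $h$ backward edges in some trial. It then splits into at most $h$
pieces, each a path without backward edges followed by at most one backward edge.
By Claim~\ref{clm:sweep} and Lemma~\ref{lem:push}, the $j$th round of that trial
carries the label across the $j$th piece with additional error at most $\eta/h$. All
intermediate bounds are at most $3R+\eta\le4R$, as those statements require. Hence
$\ell_s(v)\le d_F(s\to v)+\eta$. A union bound over $s$ and $v$ proves the second
part of the lemma.

We next bound the time of one round. The Dijkstra searches take
$O(|S|\,Nb^2)=\tO(n^2)$ time. For the push at an interval $I$, put
$t=\min\{n,2b|I|\}$ and $\gamma=\gamma_0|I|/N$. Then
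\[
 \frac R\gamma=\frac R{\gamma_0}\cdot\frac N{|I|}\le\frac{4R}{\gamma_0}\cdot\frac nt .
\]
So Lemma~\ref{lem:push} applies with $\rho=4R/\gamma_0=\tO(K^2)$. It also applies
with this $\rho$ to the last push, where $t=n$. At each recursion depth the values
of $t$ sum to at most $2bN\le4n$. A round thus takes $\kappa K^2n^{2+o(1)}$ time,
and there are $\tO(K)$ rounds in total.
\end{proof}

\section{Thinning and the Approximation at One Scale}\label{sec:scale}

We now drop the thinness assumption and estimate the distances between all pairs.

\begin{lemma}\label{lem:scale}
Given a rounded instance $(G,R,\eta)$, one can compute in $\kappa K^3n^{2+o(1)}$ time
a subgraph $H$ with $\tO(n^{3/2})$ edges and estimates $\delta(v,u)\ge d_H(v\to u)$.
With high probability, every pair with $d(v\lra u)\le R$ satisfies
\[
 \delta(v,u)\le2d(v\to u)+d(u\to v)+12\eta .
\]
\end{lemma}

\subsection{Construction Overview}

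Put $\Delta=\lfloor\frac12\log_2n\rfloor$ and $b_i=n/2^i$, so that
$\sqrt n\le b_\Delta<2\sqrt n$. The algorithm builds graphs
$G=G_0\supseteq G_1\supseteq\dots\supseteq G_\Delta$ on the vertex set $V$. We write
$d_i$ for distances in $G_i$, and $\lceil x\rceil_\eta$ for $x$ rounded up to a
multiple of $\eta$.

\paragraph{Phase 1: Thinning.}
For $i=0,\dots,\Delta$, sample a set $S_i$ of pivots. Each vertex is included
independently with probability $\min\{1,c\log n/b_i\}$, for a large constant $c$.
Apply Lemma~\ref{lem:trees} to $G_i$ and $S_i$ in both directions. Denote the labels
by $\hat d_i(s\to v)$ and $\hat d_i(v\to s)$.

If $i<\Delta$, \emph{retire} every vertex $z$ for which some $s\in S_i$ satisfies
\begin{equation}\label{eq:retire}
 \hat d_i(s\to z)+\hat d_i(z\to s)\le4\eta .
\end{equation}
The graph $G_{i+1}$ is $G_i$ without the edges incident to retired vertices.

\paragraph{Phase 2: Estimates and thresholds.}
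For all pairs, compute the best estimate through a pivot:
\begin{equation}\label{eq:aggregate}
 \delta(v,u)=\min_{0\le i\le\Delta}\ \min_{s\in S_i}
 \Bigl\{\lceil\hat d_i(v\to s)\rceil_\eta+\lceil\hat d_i(s\to u)\rceil_\eta\Bigr\}.
\end{equation}
For pairs $(p,q)$ with an endpoint in $S_\Delta$, let
$\lambda(p,q)=\lceil\min\{\hat d_\Delta(p\to q),3R\}\rceil_\eta$. For all pairs,
compute the \emph{threshold}
\begin{equation}\label{eq:tau}
 \tau(v,u)=\min_{s\in S_\Delta}\bigl\{2\lambda(v,s)+\lambda(s,u)-\lambda(u,s)\bigr\}-6\eta .
\end{equation}
We will see that a shortest path from $v$ to $u$ of length at least $\tau(v,u)/2$
can be rerouted through a pivot.

\paragraph{Phase 3: Truncated searches.}
Let $G'$ consist of the edges $(a,z)$ of $G_\Delta$ with $2w(a,z)<\tau(a,z)$. From
each vertex $v$, run Dijkstra's algorithm in $G'$ with one change. A vertex $z$
extracted with label $\ell$ has its edges scanned only if $2\ell<\tau(v,z)$. For
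every vertex $u$ reached, replace $\delta(v,u)$ by the label of $u$ if that is
smaller. Algorithm~\ref{alg:scale} summarizes the three phases.

\begin{algorithm}[H]
\SetAlgoNoEnd\DontPrintSemicolon
\caption{Estimates and spanner edges at one scale}\label{alg:scale}
\KwIn{A rounded instance $(G,R,\eta)$.}
$G_0\gets G$;\quad $H\gets(V,\emptyset)$\;
\For{$i\gets0$ \KwTo $\Delta$}{
 Sample $S_i$, and run Algorithm~\ref{alg:trees} from $S_i$ in $G_i$ and in its reverse\;
 Add the resulting trees to $H$\;
 \lIf{$i<\Delta$}{form $G_{i+1}$ by retiring the vertices that satisfy \eqref{eq:retire}}
}
Compute $\delta$ and $\tau$ by \eqref{eq:aggregate} and \eqref{eq:tau}\;
Form $G'$ and add its edges to $H$\;
\lForEach{$v\in V$}{run the truncated search from $v$ in $G'$ and update $\delta(v,\cdot)$}
\Return $(H,\delta)$\;
\end{algorithm}

\subsection{Analysis}

Every finite estimate is at least the length of a walk in $H$, whatever the random
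choices. Hence $\delta(v,u)\ge d_H(v\to u)$.

The sample $S_i$ is independent of $G_i$. With high probability it has size
$\tO(n/b_i)$, and it meets each member of any polynomial-size family of sets that is
determined by $G_i$ and whose members have more than $b_i/2$ vertices. We first check
that the calls to Lemma~\ref{lem:trees} are justified.

\begin{lemma}\label{lem:thin}
With high probability, for every $i\le\Delta$ the graph $G_i$ is $b_i$-thin, and the
labels $\hat d_i$ satisfy the guarantees of Lemma~\ref{lem:trees}.
\end{lemma}

\begin{proof}
The graph $G_0$ is $n$-thin. Suppose that $G_i$ is $b_i$-thin, so that
Lemma~\ref{lem:trees} applies to it. Let $i<\Delta$, and let $z$ have more than
$b_i/2$ vertices within roundtrip distance $2\eta$ in $G_i$. One of them is a pivot
$s\in S_i$. Each of the two labels in~\eqref{eq:retire} has error at most $\eta$, so
$z$ is retired and is isolated in $G_{i+1}$. The balls of the other vertices cannot
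grow when edges are removed. Hence $G_{i+1}$ is $b_{i+1}$-thin.
\end{proof}

We assume from now on that these events hold. Define the capped distances
$\bar d(p,q)=\min\{d_\Delta(p\to q),3R\}$, and the exact counterpart of the threshold,
\[
 \tau^*(v,u)=\min_{s\in S_\Delta}\bigl\{2\bar d(v,s)+\bar d(s,u)-\bar d(u,s)\bigr\}.
\]
Lemma~\ref{lem:trees} gives $\bar d\le\lambda\le\bar d+2\eta$ wherever $\lambda$ is
defined. Therefore
\begin{equation}\label{eq:sandwich}
 \tau^*(v,u)-8\eta\ \le\ \tau(v,u)\ \le\ \tau^*(v,u).
\end{equation}
We use the first inequality for the stretch and the second for the running time.

\begin{lemma}\label{lem:stretch}
If $d(v\lra u)\le R$, then $\delta(v,u)\le2d(v\to u)+d(u\to v)+12\eta$.
\end{lemma}

\begin{proof}
The claim is immediate for $v=u$, so assume $v\ne u$. Put $x=d(v\to u)$ and
$y=d(u\to v)$. Let $Q$ be a shortest path from $v$ to $u$, and let $C$ be the closed
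walk formed by $Q$ and a shortest path from $u$ to $v$.

We show that either the search from $v$ finds the distance $x$, or some level $i$
and pivot $s\in S_i$ satisfy
\begin{equation}\label{eq:goal}
 d_i(v\to s)+d_i(s\to u)\le2x+y+8\eta .
\end{equation}
This suffices. The right side of~\eqref{eq:goal} is less than $3R$, so each of the two
labels has error at most $\eta$. Rounding them in~\eqref{eq:aggregate} adds at most
$2\eta$ more.

\medskip\noindent\textbf{Case 1: $C\not\subseteq G_\Delta$.}
Let $i$ be the last level with $C\subseteq G_i$. Some vertex $z$ of $C$ is retired at
that level by a pivot $s$, and so $d_i(z\lra s)\le4\eta$. If $z$ lies on $Q$, then
$d_i(v\to z)+d_i(z\to u)=x$. Otherwise $z$ lies on the return path. Following $C$
from $v$ to $z$ and then from $z$ to $u$ uses $Q$ twice and the return path once, so
the sum is at most $2x+y$. In both cases, inserting the roundtrip between $z$ and $s$
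proves~\eqref{eq:goal}.

\medskip\noindent\textbf{Case 2: $C\subseteq G_\Delta$, and $Q$ has a subpath from
$a$ to $z$ with $2d(a\to z)\ge\tau(a,z)$.}
We allow $a=z$. By~\eqref{eq:sandwich}, some $s\in S_\Delta$ satisfies
\[
 2\bar d(a,s)+\bar d(s,z)\le2d(a\to z)+\bar d(z,s)+8\eta .
\]
The triangle inequality survives capping, in the form
$\bar d(z,s)\le d_\Delta(z\to a)+\bar d(a,s)$. Following $C$ gives
$d(a\to z)+d_\Delta(z\to a)\le x+y$. Substituting both bounds, we get
\[
 \bar d(a,s)+\bar d(s,z)\le d(a\to z)+(x+y)+8\eta<3R .
\]
Neither term on the left is capped, so both are true distances in $G_\Delta$. Adding
the parts of $Q$ before $a$ and after $z$ proves~\eqref{eq:goal} with $i=\Delta$.

\medskip\noindent\textbf{Case 3: $C\subseteq G_\Delta$, and $Q$ has no such subpath.}
Every edge $(a,z)$ of $Q$ has $w(a,z)=d(a\to z)$, so it is kept in $G'$. Every vertex
$z$ of $Q$ satisfies $2d(v\to z)<\tau(v,z)$. By induction along $Q$, the search from
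$v$ extracts each such $z$ with label $d(v\to z)$ and scans its edges. Hence
$\delta(v,u)=x$.
\end{proof}

It remains to bound the cost of Phase~3. Let
$B(v)=\{u:\ 2\bar d(v,u)<\tau^*(v,u)\}$.

\begin{lemma}\label{lem:ball}
With high probability, $|B(v)|\le2\sqrt n+1$ for every $v$.
\end{lemma}

\begin{proof}
Fix $v$. As in~\cite{CL21}, say that $s$ \emph{eliminates} $u$ if
\[
 2\bar d(v,s)+\bar d(s,u)\le2\bar d(v,u)+\bar d(u,s).
\]
This relation is determined by $G_\Delta$, and $B(v)$ is the set of vertices that no
pivot of $S_\Delta$ eliminates. With high probability, a vertex with more than
$b_\Delta/2$ eliminators has one in $S_\Delta$, and so is not in $B(v)$.

Swapping $s$ and $u$ swaps the two sides of the inequality. Hence, of any two
vertices, at least one eliminates the other. Counting pairs inside $B(v)$ gives
$\binom{|B(v)|}2\le|B(v)|\cdot b_\Delta/2$, and so $|B(v)|\le b_\Delta+1$.
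\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
The stretch is given by Lemma~\ref{lem:stretch}. Phase~1 makes $O(\log n)$ calls to
Lemma~\ref{lem:trees}, and uses $\tO(\sqrt n)$ pivots in total.

Both~\eqref{eq:aggregate} and~\eqref{eq:tau} are min-plus products of dimensions
$n\times\tO(\sqrt n)\times n$. For~\eqref{eq:tau}, the two factors have entries
$2\lambda(v,s)$ and $\lambda(s,u)-\lambda(u,s)$. All finite entries are multiples of
$\eta$ of absolute value $O(R)$. We compute one Boolean product for each pair of
values. By Lemma~\ref{lem:products}(a), Phase~2 takes $K^2n^{2+o(1)}$ time.

If $(v,z)$ is an edge of $G'$, then
$2\bar d(v,z)\le2w(v,z)<\tau(v,z)\le\tau^*(v,z)$, so $z\in B(v)$. The same argument,
with the label of $z$ in place of $w(v,z)$, shows that every vertex scanned by the
search from $v$ lies in $B(v)$. By Lemma~\ref{lem:ball}, each search scans
$O(\sqrt n)$ vertices of outdegree $O(\sqrt n)$. Phase~3 thus takes $\tO(n^2)$ time.

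Finally, $G'$ has $O(n^{3/2})$ edges and each pivot contributes two trees. So $H$ has
$\tO(n^{3/2})$ edges.
\end{proof}

\section{Combining the Scales}\label{sec:all}

In this section we prove Theorems~\ref{th:main} and~\ref{th:spanner}. Let
$\theta=1/\lceil76/\eps\rceil$. If $\theta<1/n$, exact APSP and the $3$-roundtrip
spanner of~\cite{HJVX24} fit within the stated time. We therefore assume
$\theta\ge1/n$.

\subsection{Construction Overview}

\paragraph{The hierarchy.}
Let $\beta(v,u)$ be the least $t\ge0$ such that $v$ and $u$ are strongly connected by
edges of weight at most $t$, or $\infty$ if there is no such $t$. Then
\begin{equation}\label{eq:beta}
 \beta(v,u)\le d(v\lra u)\le2n\,\beta(v,u).
\end{equation}
Let $\cC(t)$ be the partition of $V$ into the strongly connected components formed by
the edges of weight at most $t$. These partitions are nested, and their hierarchy can
be computed in $\tO(m+n)$ time~\cite{Tar83}.

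Initially, pairs with $\beta=0$ have estimate $0$ and all other pairs have estimate
$\infty$. The spanner $H$ starts with an in-tree and an out-tree of zero-weight edges
in each class of $\cC(0)$.

\paragraph{The instances.}
Let $M$ be the least power of two that is at least $n^2$. Consider every
$R=2^j$, $j\in\mathbb Z$, and every class $X\in\cC(R)$ that splits into $n_X\ge2$
classes of $\cC(R/M)$. For each such pair $(R,X)$, form a graph $G_X$ by contracting
these $n_X$ classes. From one class to another, keep only the lightest edge, and only
if its weight is at most $R$. The graph $G_X$ is strongly connected. Add an in-tree
and an out-tree of it to $H$.

\paragraph{Rounding.}
Measure the weights of $G_X$ in units of $\theta R/n_X$. Round each weight up to the
next member of the sequence
\[
 c_0=1,\qquad c_{i+1}=\lfloor(1+\theta)c_i\rfloor+1 .
\]
A weight $w$ becomes at most $(1+\theta)w+1$, and there are
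$\kappa=O(\theta^{-1}\log n)$ distinct values. In the original units, a simple path of
length at most $R$ grows by at most $2\theta R$.

\paragraph{Solving the instances.}
Apply Lemma~\ref{lem:scale} to the rounded graph, with scale $2R$ and tolerance
$\eta=\theta R$. Both are integers in the new units, and $K=2/\theta$. The failure
probability of the lemma is in terms of $n_X$. We therefore run it $O(\log n)$ times,
discard runs that exceed the bound on time or size, and combine the remaining runs by
taking minima and unions. Instances of constant size are solved exactly, with all
their edges kept. With high probability, every instance has a successful run.

Add the returned edges to $H$, and let $\delta_X$ be the returned estimates in the
original units. For $v,u\in X$ in different contracted classes $[v]$ and $[u]$, set
\[
 \delta(v,u)\gets\min\bigl\{\delta(v,u),\ \delta_X([v],[u])+\theta R\bigr\}.
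\]

\subsection{Analysis}

\begin{lemma}\label{lem:valid}
For all $v,u$, we have $\delta(v,u)\ge d_H(v\to u)\ge d(v\to u)$.
\end{lemma}

\begin{proof}
Every class of $\cC(R)$, for $R$ a power of two, is strongly connected in $H$ by edges
of weight at most $R$. For small $R$ this holds because $\cC(R)=\cC(0)$. It passes from
$R/M$ to $R$ because of the two trees added for each $G_X$.

Consider an estimate obtained from $(R,X)$. Weights were only rounded up, so the edges
returned for $G_X$ contain a simple path from $[v]$ to $[u]$ of length at most
$\delta_X([v],[u])$. Complete it to a path from $v$ to $u$ in $H$ by inserting a simple
path inside each class that it visits. This adds fewer than $n$ edges, each of weight
at most $R/M$. The added length is at most $R/n\le\theta R$.
\end{proof}

\begin{lemma}\label{lem:final}
With high probability, for all $v,u$,
\[
 \delta(v,u)\le2d(v\to u)+d(u\to v)+38\theta\,d(v\lra u).
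\]
\end{lemma}

\begin{proof}
Put $L=d(v\lra u)$. The cases $L=0$ and $L=\infty$ are immediate. Otherwise let $R$ be
the power of two with $L\le R<2L$. A shortest roundtrip between $v$ and $u$ lies within
one class $X\in\cC(R)$. By~\eqref{eq:beta}, $\beta(v,u)>R/(4n)\ge R/M$, so $[v]$ and
$[u]$ are distinct vertices of $G_X$.

Contraction does not increase either of the two distances, and rounding increases each
by at most $2\theta R$. The rounded roundtrip distance is thus at most $2R$, and
Lemma~\ref{lem:scale} gives
\[
 \delta_X([v],[u])\le2\bigl(d(v\to u)+2\theta R\bigr)+\bigl(d(u\to v)+2\theta R\bigr)+12\theta R .
\]
With the correction $\theta R$, the additive error is at most $19\theta R\le38\theta L$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:spanner}]
Since $38\theta\le\eps/2$, Lemmas~\ref{lem:valid} and~\ref{lem:final} give the required
bounds on $\delta$. They also give
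\[
 d_H(v\lra u)\le\delta(v,u)+\delta(u,v)\le(3+\eps)\,d(v\lra u).
\]

It remains to bound the time and the size. For a fixed $R$, the values $n_X-1$ sum to
$|\cC(R/M)|-|\cC(R)|$. Summed over all powers of two, these differences telescope to at
most $n\log_2M$. As $2\le n_X\le n$, the instances satisfy
\[
 \sum n_X=O(n\log n),\qquad \sum n_X^{3/2}=\tO(n^{3/2}),\qquad \sum n_X^2=\tO(n^2).
\]
The second bound shows that $H$ has $\tO(n^{3/2})$ edges. Since
$\kappa K^3=\tO(1/\eps^4)$, the third shows that the calls to Lemma~\ref{lem:scale}
take $n^{2+o(1)}/\eps^4$ time in total.

Finally, $v$ and $u$ lie in different vertices of one instance only if
$\beta(v,u)\le R<M\beta(v,u)$. This holds for $O(\log n)$ values of $R$. Using the
hierarchy, we can therefore list the instances, build their graphs and distribute their
estimates in $\tO(n^2)$ time.
\end{proof}

\section{Lower Bound}\label{sec:lb}

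The reduction makes the return trip long, so that the forward distance is negligible in
comparison.

\begin{proof}[Proof of Theorem~\ref{th:lb}]
Let $A$ and $B$ be $n\times n$ Boolean matrices, and fix an integer
$L>\max\{2,2C/\eps\}$. Take vertices $s_i,x_i,t_i$ for $i=1,\dots,n$. Add the edge
$(s_i,x_k)$ if $A_{ik}=1$, and the edge $(x_k,t_j)$ if $B_{kj}=1$. Also add a path
$r_1\to\dots\to r_{L-1}$, an edge from every $t_j$ to $r_1$, and an edge from $r_{L-1}$
to every $s_i$. The graph has $O(n)$ vertices, and $d(t_j\to s_i)=L$ for all $i,j$.

If $(AB)_{ij}=1$, then $d(s_i\to t_j)=2$, and so
$\delta(s_i,t_j)\le2C+(1-\eps)L<L$. If $(AB)_{ij}=0$, then any path from $s_i$ to $t_j$
must go from some $t_{j'}$ through $r_1,\dots,r_{L-1}$ to some $s_{i'}$. Hence
$\delta(s_i,t_j)\ge d(s_i\to t_j)\ge L$. Comparing each estimate with $L$ recovers $AB$.
\end{proof}

\end{document}
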